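\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\El}{\mathcal{E}_{\lambda}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of spectral inequalities for Shubin operators]{A short proof of the spectral inequalities for anisotropic Shubin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Martin's spectral inequalities for the operators $(-\Delta)^m+|x|^{2k}$, from weakly thick sets and from sets of positive measure. A finite sum of eigenfunctions is examined at one point where it is large. Its value there is recovered by Lagrange interpolation along one line, and the interpolation error is controlled by one weighted energy estimate. The proof needs no covering argument, eigenvalue count, complex analysis or Gelfand--Shilov theory.
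\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to reprove, by elementary means, the spectral inequalities obtained by Martin \cite{Martin} for the anisotropic Shubin operators
\[
H=(-\Delta)^m+|x|^{2k}, \qquad D(H)=\{g\in L^2(\rr^d):\ Hg\in L^2(\rr^d)\},
\]
where $d,k,m\geq 1$ are integers. As in \cite{Martin}, we start from the classical fact that $H$ is self-adjoint and has an orthonormal basis of eigenfunctions, with positive eigenvalues tending to infinity. Let $\El$ be the finite-dimensional complex space spanned by the eigenfunctions whose eigenvalue is at most $\lambda$. A spectral inequality from a measurable set $\omega\subset\rr^d$ is a bound
\begin{equation}\label{generic}
\forall f\in\El,\quad \|f\|_{L^2(\rr^d)}\leq C_\lambda(\omega)\,\|f\|_{L^2(\omega)},
\end{equation}
and the problem is to estimate the growth of $C_\lambda(\omega)$ in $\lambda$. The following condition on $\omega$ is taken from \cite{Martin}. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $B(x,L)$ is the open Euclidean ball.

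\begin{definition}\label{thick}
Let $0\leq\delta\leq1$. A measurable set $\omega\subset\rr^d$ is $\delta$-weakly thick, with parameters $0<\gamma\leq 1$ and $R>0$, if
\[
\forall x\in\rr^d,\quad \big|\omega\cap B(x,R\langle x\rangle^\delta)\big|\geq\gamma\,\big|B(x,R\langle x\rangle^\delta)\big|.
\]
\end{definition}

For the harmonic oscillator ($k=m=1$), bounds of the form \eqref{generic} were proved by Beauchard, Jaming and Pravda-Starov \cite{BJP}, and extended to sparser sets in \cite{MP,DSV}. Miller \cite{Miller} treated open cones when $m=1$. For arbitrary $k$ and $m$, we know of two proofs.

\begin{itemize}
\item Martin \cite{Martin} starts from the Gelfand--Shilov smoothing estimates of Alphonse \cite{Alphonse}, which rest on Agmon estimates for individual eigenfunctions and on a Weyl law. He converts them into three families of Bernstein inequalities. He then applies two results of \cite{MartinGS}: an uncertainty principle with an error term when $\delta<1$, and a Remez-type inequality for quasi-analytic functions in the remaining cases.

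\item Alphonse and Seelmann \cite[Theorem~2.3]{AS} cover more general sets, with explicit constants. They also start from the Agmon estimates of \cite{Alphonse} and derive Bernstein inequalities of all orders. They conclude with the abstract theorem of Egidi and Seelmann \cite{ES}. That theorem follows Kovrijkine's method \cite{Kov}: one covers the domain, discards the bad elements of the covering, and applies a local estimate for holomorphic functions on the good ones.
\end{itemize}

The proof given here uses none of these results. It rests on two observations. First, $\El$ is invariant under $H$. Consequently, the element of $\El$ that maximizes a weighted norm can be treated in an Agmon argument as though it were an eigenfunction, and there is no need to sum over eigenfunctions. Second, factors that are polynomial in $\lambda$ are harmless in \eqref{generic}. It is therefore enough to recover the value of $f$ at one well-chosen point, and no covering is required. All values $0\leq\delta\leq 1$, as well as sets of positive measure, are then handled by the same inequality.

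The underlying techniques are classical, and we prove the versions that we need. The weighted energy method is due to Agmon \cite{Agmon}, and the conjugation of higher-order forms by bounded exponential weights (Step~1 in Section~\ref{sec_agmon}) follows Davies \cite{Davies}. The localization of $\El$ in the ball of radius $(2\lambda)^{1/2k}$ appears in \cite{AS}. Lemma~\ref{lagrange} is not new in substance. Interpolation at separated points of a measurable set is used by Nazarov, Sodin and Volberg \cite{NSV} and by Apraiz and Escauriaza \cite{AE}. Our version is closest to the argument of Kukavica and Li \cite{KL}, who also work on a ray issued from a point where the function is large. For band-limited functions, Marbach \cite[Appendix~A.5]{Marbach} has given a proof of the Logvinenko--Sereda inequality that keeps the covering but avoids good and bad cells.

Section~\ref{sec_results} states Martin's theorem and the single-ball estimate from which we derive it. The latter is proved in Section~\ref{sec_ball} and the former in Section~\ref{sec_spec}. The appendix justifies a standard integration by parts.

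\section{Statements of the main results}\label{sec_results}

From now on, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2(\rr^d)$, and $\widehat f$ is the unitary Fourier transform of $f$. The letters $C,C_0,C_1,\dots$ denote positive constants depending only on $d,k,m$.

\subsection{Spectral inequalities}
The result to be proved is \cite[Theorem~2.1]{Martin}.

\begin{theorem}[Martin]\label{spec}
Let $\omega\subset\rr^d$ be measurable and $0\leq\delta\leq1$.

\noindent\textit{(i)} If $\omega$ is $\delta$-weakly thick with parameters $\gamma$ and $R$, there is $K=K(\gamma,R,d,k,m)>0$ such that
\[
\forall\lambda>0,\ \forall f\in\El,\quad \|f\|\leq K e^{K\lambda^{\frac{\delta}{2k}+\frac1{2m}}}\|f\|_{L^2(\omega)}.
\]
\textit{(ii)} If $|\omega|>0$, there is $K=K(\omega,d,k,m)>0$ such that
\[
\forall\lambda>0,\ \forall f\in\El,\quad \|f\|\leq K e^{K\lambda^{\frac{1}{2k}+\frac1{2m}}|\log\lambda|}\|f\|_{L^2(\omega)}.
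\]
\end{theorem}

The null-controllability result that Martin deduces from (ii) by the Lebeau--Robbiano method uses only this statement, so we do not repeat that deduction.

\subsection{Observation from a single ball}
Both assertions follow from the next estimate.

\begin{theorem}\label{ball}
For every $\lambda\geq1$ and $f\in\El$, there is a point $x_0\in\rr^d$ with $|x_0|\leq(2\lambda)^{\frac1{2k}}$ that has the following property. If $L>0$, $0<\gamma\leq1$, and $E\subset B(x_0,L)$ is measurable with $|E|\geq\gamma|B(x_0,L)|$, then
\begin{equation}\label{ball_est}
\|f\|\leq\Big(\frac2\gamma\Big)^{CN}\,\frac{\|f\|_{L^2(E)}}{|E|^{1/2}},\qquad\text{where } N=(1+L)\lambda^{\frac1{2m}}+L^{1+\frac km}.
\end{equation}
\end{theorem}

In case (i), $L$ is at most of order $\lambda^{\delta/2k}$ and $\gamma$ is fixed. In case (ii), $L$ is of order $\lambda^{1/2k}$ and $\gamma$ is of order $\lambda^{-d/2k}$, which accounts for the logarithm.

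\section{Proof of Theorem~\ref{ball}}\label{sec_ball}

For a function $u$, let $\nabla^j u$ be the vector of its $d^j$ derivatives $\partial_{i_1}\cdots\partial_{i_j}u$. By Plancherel's theorem, $\|\nabla^j\widehat f\|=\||x|^jf\|$. Let $V$ be the space of $u\in L^2(\rr^d)$ such that $|\xi|^mu$ and all the derivatives of $u$ of order at most $k$ are in $L^2(\rr^d)$. Every $f\in D(H)$ satisfies $\widehat f\in V$ and
\begin{equation}\label{form}
\forall z\in V,\quad (\widehat{Hf},z)=(\nabla^k\widehat f,\nabla^kz)+(|\xi|^m\widehat f,|\xi|^mz).
\end{equation}
This is the quadratic form of $H$ in the Fourier variable; see Section~\ref{sec_appendix}.

\subsection{Exponential decay of the Fourier transform}\label{sec_agmon}

\begin{proposition}\label{agmon}
For all $\lambda>0$, $t\geq1$ and $f\in\El$,
\[
\|e^{t|\xi|}\widehat f\|\leq\exp\Big(C_1\big(t\lambda^{\frac1{2m}}+t^{1+\frac km}\big)\Big)\|f\|.
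\]
\end{proposition}

\begin{proof}
For $0<\eps\leq1$, consider the bounded weight
\[
w=e^{t\phi},\qquad \phi(\xi)=\frac{\langle\xi\rangle}{1+\eps\langle\xi\rangle}.
\]
For $j\geq1$, the $j$-th derivative of $r\mapsto r/(1+\eps r)$ is bounded by $j!$ on $[0,\infty)$. The derivatives of $\langle\xi\rangle$ of positive order are also bounded. Hence the derivatives of $\phi$ of orders $1,\dots,k$ are bounded uniformly in $\eps$. Since $t\geq1$, this gives
\begin{equation}\label{weight}
\forall|\alpha|\leq k,\quad|\partial^\alpha(w^{\pm1})|\leq Ct^{|\alpha|}w^{\pm1}.
\end{equation}
In particular, multiplication by $w$ preserves $V$.

\smallskip
\noindent\textit{Step 1.} We claim that
\begin{equation}\label{twisted}
\forall u\in V,\quad\re\big(\nabla^ku,\nabla^k(w^2u)\big)\geq-C_0t^{2k}\|wu\|^2.
\end{equation}
Put $v=wu$. By the Leibniz rule and \eqref{weight},
\[
\big(\nabla^ku,\nabla^k(w^2u)\big)=\big(w\nabla^k(w^{-1}v),\,w^{-1}\nabla^k(wv)\big)=(\nabla^kv+v_1,\nabla^kv+v_2),
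\]
where $\|v_1\|$ and $\|v_2\|$ are at most $\rho$, with $\rho^2=C\sum_{j=0}^{k-1}t^{2(k-j)}\|\nabla^jv\|^2$. The real part is therefore at least
\[
\|\nabla^kv\|^2-2\rho\|\nabla^kv\|-\rho^2\geq\frac12\|\nabla^kv\|^2-3\rho^2=t^{2k}\int_{\rr^d}P\Big(\frac{|x|^2}{t^2}\Big)|\check v(x)|^2\,dx,
\]
where $\check v$ is the inverse Fourier transform of $v$ and $P(s)=\frac12s^k-3C\sum_{j=0}^{k-1}s^j$. The polynomial $P$ is bounded below on $[0,\infty)$, and \eqref{twisted} follows.

\smallskip
\noindent\textit{Step 2.} We may assume $\El\neq\{0\}$. As $\El$ is finite-dimensional, the maximum
\[
M=\max\big\{\|w\widehat f\|:\ f\in\El,\ \|f\|=1\big\}
\]
is attained at some $f_0$. Put $u=\widehat{f_0}$, so that $\|u\|=1$ and $\|wu\|=M$. The function $Hf_0$ again lies in $\El$, and its norm is at most $\lambda$. By the definition of $M$, it follows that $\|w\widehat{Hf_0}\|\leq\lambda M$. The Cauchy--Schwarz inequality, \eqref{form} with $z=w^2u$, and \eqref{twisted} now give
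\[
\lambda M^2\geq\re\big(w\widehat{Hf_0},wu\big)\geq\big\||\xi|^mwu\big\|^2-C_0t^{2k}M^2.
\]
Let $\Lambda=(2\lambda+2C_0t^{2k})^{\frac1{2m}}$. The last inequality reads $\||\xi|^mwu\|^2\leq\frac12\Lambda^{2m}\|wu\|^2$, so at most half of the mass of $|wu|^2$ lies in $\{|\xi|\geq\Lambda\}$. Thus
\[
M^2\leq2\int_{|\xi|<\Lambda}w^2|u|^2\,d\xi\leq2e^{2t(1+\Lambda)}.
\]
This bound does not depend on $\eps$, and $w$ increases to $e^{t\langle\xi\rangle}$ as $\eps$ decreases to $0$. By monotone convergence, $\|e^{t\langle\xi\rangle}\widehat f\|\leq\sqrt2\,e^{t(1+\Lambda)}\|f\|$ for all $f\in\El$. Since $t\geq1$ and $\Lambda\leq C(\lambda^{\frac1{2m}}+t^{\frac km})$, the proposition is proved.
\end{proof}

\subsection{Interpolation along a line}

\begin{lemma}\label{lagrange}
Let $x_0\in\rr^d$, $L>0$ and $0<\gamma\leq1$, and let $E\subset B(x_0,L)$ be measurable with $|E|\geq\gamma|B(x_0,L)|$. Let $f\in L^2(\rr^d)$ be such that $I=\int_{\rr^d}e^{2L|\xi|}|\widehat f(\xi)|\,d\xi$ is finite. Then $f$ is smooth and, for every integer $n\geq1$,
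\[
|f(x_0)|\leq\Big(\frac{8ed}{\gamma}\Big)^n\,\frac{\|f\|_{L^2(E)}}{|E|^{1/2}}+2^{-n}I.
\]
\end{lemma}

\begin{proof}
Smoothness follows from Fourier inversion. Multiplying $f$ by a constant of modulus one, we may assume $f(x_0)\geq0$. Put $b=(2/|E|)^{1/2}\|f\|_{L^2(E)}$. By Chebyshev's inequality, the set $F=\{x\in E:|f(x)|\leq b\}$ has measure at least $|E|/2$. For $\theta\in\mathbb S^{d-1}$, let $A_\theta=\{r\in(0,L):x_0+r\theta\in F\}$. In polar coordinates (with the counting measure on $\mathbb S^0$ if $d=1$),
\[
\frac{\gamma L^d}{2d}\,|\mathbb S^{d-1}|\leq|F|\leq L^{d-1}\int_{\mathbb S^{d-1}}|A_\theta|\,d\theta.
\]
We can therefore fix $\theta$ such that $|A_\theta|\geq2nh$, where $h=\gamma L/(4dn)$. Fewer than $n$ intervals of length $2h$ cannot cover $A_\theta$. So we can choose, one after another, $n$ points of $A_\theta$ at mutual distances at least $h$. Label them $r_1<\dots<r_n$, so that $|r_i-r_j|\geq|i-j|h$.

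Lagrange's formula for the real function $g(r)=\re f(x_0+r\theta)$ gives some $\zeta\in(0,L)$ such that
\[
f(x_0)=g(0)=\sum_{j=1}^ng(r_j)\prod_{i\neq j}\frac{r_i}{r_i-r_j}+(-1)^n\frac{r_1\cdots r_n}{n!}\,g^{(n)}(\zeta).
\]
Since $|g(r_j)|\leq b$, the modulus of the sum is at most
\[
b\Big(\frac Lh\Big)^{n-1}\sum_{j=1}^n\frac1{(j-1)!\,(n-j)!}=b\Big(\frac{8d}\gamma\Big)^{n-1}\frac{n^n}{n!}\leq\Big(\frac{8ed}{\gamma}\Big)^n\,\frac{\|f\|_{L^2(E)}}{|E|^{1/2}},
\]
where we used $n^n\leq e^nn!$ and $\sqrt2\leq8d/\gamma$. By Fourier inversion and the inequality $(2L|\xi|)^n\leq n!\,e^{2L|\xi|}$, the modulus of the remainder is at most
\[
\frac{L^n}{n!}\int_{\rr^d}|\xi|^n|\widehat f(\xi)|\,d\xi\leq2^{-n}I.\qedhere
\]
\end{proof}

\subsection{Choice of the point and conclusion}
Let $\lambda\geq1$ and $f\in\El$. We may assume $\|f\|=1$. By Proposition~\ref{agmon}, $f$ is continuous. Taking $z=\widehat f$ in \eqref{form} gives $\||x|^kf\|^2\leq(Hf,f)\leq\lambda$. Hence at least half of the mass of $|f|^2$ lies in $B(0,a)$, where $a=(2\lambda)^{\frac1{2k}}$. So there is $x_0\in B(0,a)$ with
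\begin{equation}\label{peak}
|f(x_0)|\geq\big(2|B(0,a)|\big)^{-1/2}\geq\exp\big(-C_2\lambda^{\frac1{2m}}\big).
\end{equation}
The second inequality holds because $|B(0,a)|$ is a constant multiple of $\lambda^{d/2k}$.

Now let $L,\gamma,E,N$ be as in Theorem~\ref{ball}, and note that $N\geq\lambda^{\frac1{2m}}\geq1$. The Cauchy--Schwarz inequality and Proposition~\ref{agmon} with $t=2L+1$ give
\[
I=\int_{\rr^d}e^{2L|\xi|}|\widehat f(\xi)|\,d\xi\leq\|e^{-|\xi|}\|\,\|e^{(2L+1)|\xi|}\widehat f\|\leq e^{C_3N}.
\]
Let $n$ be the least integer with $2^n\geq2e^{(C_2+C_3)N}$. Then $1\leq n\leq C_4N$, and $2^{-n}I\leq\frac12|f(x_0)|$ by \eqref{peak}. The error term in Lemma~\ref{lagrange} can thus be absorbed, which leaves
\[
\frac12e^{-C_2N}\leq\frac12|f(x_0)|\leq\Big(\frac{8ed}{\gamma}\Big)^{C_4N}\,\frac{\|f\|_{L^2(E)}}{|E|^{1/2}}.
\]
As $N\geq1$ and $2/\gamma\geq2$, this implies \eqref{ball_est}.\qed

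\section{Proof of Theorem~\ref{spec}}\label{sec_spec}

It is enough to prove both assertions for $\lambda\geq e$. Indeed, $\El\subset\mathcal E_e$ when $\lambda<e$, so smaller values of $\lambda$ are covered by increasing $K$. Let $\lambda\geq e$ and $f\in\El$, and let $x_0$ be given by Theorem~\ref{ball}. Note that $\langle x_0\rangle\leq2\lambda^{\frac1{2k}}$.

\subsection{First case: weakly thick sets}
Take $L=R\langle x_0\rangle^\delta$ and $E=\omega\cap B(x_0,L)$. Then $R\leq L\leq2R\lambda^{\frac\delta{2k}}$, and Definition~\ref{thick} gives $|E|\geq\gamma|B(x_0,L)|\geq\gamma|B(0,R)|$. Since $\delta\leq1$,
\[
N\leq(1+2R)\lambda^{\frac\delta{2k}+\frac1{2m}}+(2R)^{1+\frac km}\lambda^{\frac\delta{2k}+\frac\delta{2m}}\leq\big(1+2R+(2R)^{1+\frac km}\big)\lambda^{\frac\delta{2k}+\frac1{2m}}.
\]
Inserting these bounds in \eqref{ball_est} proves (i).

\subsection{Second case: sets of positive measure}
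Fix $R>0$, depending only on $\omega$, such that $E=\omega\cap B(0,R)$ has positive measure. Take $L=(2+R)\lambda^{\frac1{2k}}$. Then $E\subset B(x_0,L)$, and $|E|=\gamma|B(x_0,L)|$ with
\[
\gamma=\gamma_0\lambda^{-\frac d{2k}},\qquad\gamma_0=\frac{|E|}{|B(0,2+R)|}\leq1.
\]
Since $\log\lambda\geq1$,
\[
N\leq\big(3+R+(2+R)^{1+\frac km}\big)\lambda^{\frac1{2k}+\frac1{2m}}\qquad\text{and}\qquad\log\frac2\gamma\leq\Big(\log\frac2{\gamma_0}+\frac d{2k}\Big)\log\lambda.
\]
Inserting these bounds in \eqref{ball_est} proves (ii).\qed

\section{Appendix: the quadratic form}\label{sec_appendix}

We justify \eqref{form}. The form
\[
q(f,g)=(|x|^kf,|x|^kg)+(|\xi|^m\widehat f,|\xi|^m\widehat g),
\]
with domain $Q=\{f\in L^2(\rr^d):\widehat f\in V\}$, is densely defined, closed and non-negative. By the representation theorem for such forms \cite[Chapter~VI, \S2]{Kato}, there is a self-adjoint operator $H_q$ with $D(H_q)\subset Q$ and $(H_qf,g)=q(f,g)$ for all $f\in D(H_q)$ and $g\in Q$. Taking $g\in C_c^\infty(\rr^d)$ shows that $H_qf=(-\Delta)^mf+|x|^{2k}f$ in the sense of distributions. Hence $H$ extends $H_q$. Both operators are self-adjoint, so they are equal, and \eqref{form} follows from Plancherel's theorem.

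\end{document}
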